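\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\allowdisplaybreaks

\title[Bernstein's inequality for hyperbolic crosses]{Bernstein's inequality for hyperbolic crosses\\ in $L^1$ and in weighted $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cT(N)$ be the space of trigonometric polynomials in $d$ variables with spectrum in the hyperbolic cross $\prod_j\max\{1,|k_j|\}\le N$, and let $D^r$ be the mixed derivative of order $r>0$ in each variable. The norm of $D^r$ on $\cT(N)$ is known to have order $N^r$ in $L^p$ for $1<p<\infty$, and order $N^r(\log N)^{d-1}$ in $L^\infty$. We settle the case $p=1$: the order is $N^r$ in every dimension. The same bound holds for $0<p<1$ when $r>1/p-1$, and it has a version for every product $A_\infty$ weight. The proof combines the sub-mean value property of Peetre type maximal functions with a Littlewood--Paley inequality that is valid for all $0<p<\infty$.
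\end{abstract}

\maketitle

\section{Introduction}

Since the work of Babenko \cite{Ba}, polynomials with spectrum in a hyperbolic cross have been the basic tool for approximating functions with bounded mixed derivatives. As in one variable, the inverse theorems of this theory rest on Bernstein's inequality. Let $\cT(N)$ be the space of trigonometric polynomials on $\T^d=\R^d/\Z^d$ with spectrum in
\[
\Gamma(N):=\Big\{k\in\Z^d:\ \prod_{j=1}^d\max\{1,|k_j|\}\le N\Big\},
\]
and let $D^r$ be the mixed derivative of order $r>0$ in each variable. It is classical that, for $N\ge2$,
\begin{equation}\label{known}
\sup_{0\ne t\in\cT(N)}\frac{\|D^rt\|_{L^p}}{\|t\|_{L^p}}\sim
\begin{cases}
N^r, & 1<p<\infty,\\
N^r(\log N)^{d-1}, & p=\infty.
\end{cases}
\end{equation}
The first line follows from the Marcinkiewicz multiplier theorem. The second goes back to Babenko \cite{Ba} and Telyakovskii \cite{Tel}; see \cite{DTU,Tem} for these results and their history. The convolution argument which gives the upper bound for $p=\infty$ also applies to $p=1$, so in $L^1$ the order lies between $N^r$ and $N^r(\log N)^{d-1}$. Its determination is one of the open problems recorded by D\~ung, Temlyakov and Ullrich \cite{DTU}. We know of no later improvement of either bound, even for $d=2$.

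The purpose of this paper is to solve that problem. We prove that
\begin{equation}\label{L1}
\|D^rt\|_{L^1}\le C(d,r)\,N^r\|t\|_{L^1},\qquad t\in\cT(N),
\end{equation}
for all $d$ and all $r>0$. By the second line of \eqref{known}, for $d\ge2$ the restriction of $D^r$ to $\cT(N)$ is not a convolution with a measure of mass $O(N^r)$. Thus \eqref{L1}, unlike its one-dimensional case, cannot come from Young's inequality. Theorems \ref{main1} and \ref{main2} below

(i) give \eqref{L1}, also for anisotropic crosses and for conjugate derivatives,

(ii) extend it to $0<p<1$ for $r>1/p-1$, the range which is known for fractional derivatives in one variable \cite{BL},

(iii) allow product $A_\infty$ weights, and

(iv) show that the two-sided Littlewood--Paley inequality holds for all $0<p<\infty$ on polynomials with spectrum in a layer $\Gamma(N)\setminus\Gamma(N/2)$.

Item (iv) and an inverse theorem of approximation are treated in Section 4.

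We fix some notation. Functions on $\T^d$ are identified with periodic Borel functions on $\R^d$. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $[d]=\{1,\dots,d\}$ and $I=[-1/2,1/2]$. For $s\in\R^d$ we put $|s|=\sum_j|s_j|$, and $s_+$ is the coordinatewise positive part. The coordinate vectors are $e_1,\dots,e_d$.

\begin{definition}
Let $\br=(r_1,\dots,r_d)\in(0,\infty)^d$ and $N\ge1$. The space $\cT_\br(N)$ consists of the trigonometric polynomials whose frequencies satisfy $\prod_j\max\{1,|k_j|\}^{r_j}\le N$. The mixed derivative $D^\br$ is the Fourier multiplier with symbol $\prod_j\mu_j(k_j)$, where
\[
\mu_j(\xi):=|\xi|^{r_j}e^{i\pi\alpha_j\operatorname{sgn}(\xi)/2}\quad(\xi\ne0),\qquad \mu_j(0)\in\{0,1\},
\]
and the real numbers $\alpha_j$ are arbitrary. For $\br=(r,\dots,r)$ we write $D^r$; in this case $\cT(N)=\cT_\br(N^r)$.
\end{definition}

Both conventions for $\mu_j(0)$ are in use. If $\alpha_j=r_j\in\N$ and $\mu_j(0)=0$, then $D^\br$ is a constant multiple of $\partial_1^{r_1}\cdots\partial_d^{r_d}$.

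\begin{definition}
Let $1<u<\infty$. A positive integrable function $w$ on $\T^d$ is in the product Muckenhoupt class $A_u$ if
\[
\sup_R\Big(\frac1{|R|}\int_Rw\Big)\Big(\frac1{|R|}\int_Rw^{-1/(u-1)}\Big)^{u-1}<\infty,
\]
where $R$ runs over the rectangles with sides parallel to the axes. We set $A_\infty:=\bigcup_{u>1}A_u$ and $q_w:=\inf\{u>1:w\in A_u\}$.
\end{definition}

We write $w(E)=\int_Ew$, $\|f\|_{L^p_w}=(\int_{\T^d}|f|^pw)^{1/p}$, and $\|\{f_s\}\|_{L^p_w(\ell^v)}=\|(\sum_s|f_s|^v)^{1/v}\|_{L^p_w}$.

Let $\chi$ be a smooth even function, non-increasing on $[0,\infty)$, equal to $1$ on $I$ and supported in $[-1,1]$. Let $\theta\not\equiv0$ be a smooth, even, non-negative function supported in $[-1/10,1/10]$. Given $M\in\N$, put $\phi:=\theta^{(M)}$, so that $\phi$ is orthogonal to the polynomials of degree less than $M$. On $I$ we set $\phi_0:=1$ and $\phi_n:=\phi$ for $n\ge1$. For functions of several variables $y_j\in I$, let $P_j$ be the orthogonal projection of $L^2(I)$ onto the polynomials of degree less than $M$, acting in the variable $y_j$.

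\begin{definition}
Let $M\in\N$ and $1<q\le2$. For $\sigma\in\N_0^d$ and $y\in I^d$, write $y^\sigma:=(2^{-\sigma_j}y_j)_{j=1}^d$ and $e(\sigma):=\{j:\sigma_j\ge1\}$.

${\rm a)}$ Put $\chi_0:=\chi$ and $\chi_n(\xi):=\chi(2^{-n}\xi)-\chi(2^{1-n}\xi)$ for $n\ge1$. For $s\in\N_0^d$, let $\Delta_s$ be the multiplier with symbol $\prod_j\chi_{s_j}(k_j)$. The $g$-function of order $\br\in[0,\infty)^d$ is
\[
g_\br(f):=\Big(\sum_{s\in\N_0^d}2^{2\br\cdot s}|\Delta_sf|^2\Big)^{1/2}.
\]

${\rm b)}$ The local means and the mixed oscillations of a bounded function $f$ are
\begin{align*}
K_\sigma f(x)&:=\int_{I^d}f(x+y^\sigma)\phi_\sigma(y)\,dy,\qquad \phi_\sigma(y):=\prod_{j=1}^d\phi_{\sigma_j}(y_j),\\
\osc_\sigma f(x)&:=\Big\|\prod_{j\in e(\sigma)}(\Id-P_j)\big[f(x+y^\sigma)\big]\Big\|_{L^q(I^d,dy)}.
\end{align*}

${\rm c)}$ For $\varepsilon>0$, the reduced $g$-function is
\[
G_\varepsilon(f):=\Big(\sum_{\sigma\in\N_0^d}\big(|K_\sigma f|-\varepsilon\osc_\sigma f\big)_+^2\Big)^{1/2}.
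\]
\end{definition}

Our results are the following two theorems.

\begin{theorem}\label{main1}
Let $0<p<\infty$ and $w\in A_\infty$, and suppose that
\begin{equation}\label{range}
\min_jr_j>\max\{q_w/p-1,\,0\}.
\end{equation}
There is a constant $C=C(d,p,w,\br,\chi)$ such that, for all $N\ge1$ and $t\in\cT_\br(N)$,
\begin{equation}\label{bern}
\|D^\br t\|_{L^p_w}+\|g_\br(t)\|_{L^p_w}\le CN\|t\|_{L^p_w}.
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $M\in\N$, $1<q\le2$, $\varepsilon>0$, $0<p<\infty$ and $w\in A_\infty$. There is a constant $C$ such that, for every bounded function $f$ on $\T^d$,
\[
\|G_\varepsilon(f)\|_{L^p_w}\le C\|f\|_{L^p_w}.
\]
\end{theorem}

\begin{remark}
For $w=1$ and $p=1$, condition \eqref{range} only says that all $r_j$ are positive, so \eqref{L1} follows. The factor $N$ in \eqref{bern} is optimal, as the exponential with frequency $(\lfloor N^{1/r_1}\rfloor,1,\dots,1)$ shows.

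For $w=1$ and $p<1$, condition \eqref{range} is necessary for the bound on $g_\br$. Indeed, take $t(x)=\sum_{k\in\Z}\chi(2^{-n}k)e^{2\pi ikx_1}$, $N=2^{nr_1}$ and $\beta=(r_1+1)p-1$. Poisson summation gives $N^p\|t\|_{L^p}^p\le C2^{n\beta}$. For $1\le m<n$ we have $|\Delta_{me_1}t(x)|\ge c2^m$ when $|x_1|\le2^{-m-3}$, so $\|g_\br(t)\|_{L^p}^p\ge c\sum_{1\le m<n}2^{m\beta}$. Hence \eqref{bern} forces $\beta>0$. We do not decide whether the bound on $D^\br t$ alone persists for ordinary derivatives of order at most $1/p-1$, as it does when $d=1$ \cite{Ar}.
\end{remark}

The starting point of the proof is the argument by which Duong, Hu and Li \cite{DHL} compare vertical and conical square functions on product spaces. A Tauberian condition yields a sub-mean value property with an arbitrarily small exponent, and this lets a vertical $g$-function control the Peetre type maximal functions in $L^p_w$ for every $p>0$. The method originates in \cite{Pe,ST,BPT,Ry}. We use it in Lemmas \ref{vertical} and \ref{oscl} to show that the local means control the oscillations, once both carry the factors $2^{\br\cdot\sigma}$. These two lemmas and Lemma \ref{synth} are variants of known facts on spaces of dominating mixed smoothness \cite{SchT,Vy}; we prove them in the form we need.

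The new ingredient is Theorem \ref{main2}. It comes from a distribution inequality of the type introduced by Fefferman and Stein \cite{FS}; for product versions see \cite{Me,CFLY}. Those inequalities involve a maximal function of $f$, whereas ours involves only $|f|$. To achieve this we modify the kernels $\phi_\sigma$ so that they vanish wherever $|f|>\lambda$, while keeping their vanishing moments and a square function estimate. The cost is a small multiple of the oscillation, which on a hyperbolic cross can be absorbed.

\section{Preliminaries}

This section contains the standard inequalities that we quote, the sub-mean value estimate, and a lemma on correcting moments in the unit cube.

Let $\cM h(x)$ be the supremum of the averages of $|h|$ over the closed boxes with sides parallel to the axes that contain $x$. We allow boxes of every dimension $0,1,\dots,d$, each with its own Lebesgue measure. In particular $\cM h\ge|h|$ everywhere. If $h$ is bounded and Borel, then so is $\cM h$, since it suffices to use boxes $x+R$ where $R$ has rational vertices. We put $\cM_\rho h:=(\cM(|h|^\rho))^{1/\rho}$.

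\begin{lemma}\label{standard}
Let $1<u<\infty$ and $w\in A_u$.

${\rm a)}$ If $1<v<\infty$, then $\|\{\cM h_s\}\|_{L^u_w(\ell^v)}\le C\|\{h_s\}\|_{L^u_w(\ell^v)}$.

${\rm b)}$ Let $\kappa$ be a smooth function supported in $I$ with $\int\kappa=0$, let $j\in[d]$, and let $F$ take values in a separable Hilbert space $H$. Then
\[
\Big\|\Big(\sum_{n\ge1}\Big\|\int_IF(\cdot+2^{-n}\tau e_j)\kappa(\tau)\,d\tau\Big\|_H^2\Big)^{1/2}\Big\|_{L^u_w}\le C\big\|\,\|F\|_H\big\|_{L^u_w}.
\]
\end{lemma}

\begin{proof}
A product $A_u$ weight is a one-dimensional $A_u$ weight in each variable, uniformly for almost all values of the others. So a) follows by iterating the weighted Fefferman--Stein inequality \cite{AJ}, and b) is the one-dimensional weighted Littlewood--Paley inequality for Hilbert-valued functions. See \cite[Chapters IV and V]{GR}. The periodic statements follow from those on the line by restricting the functions to a few periods.
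\end{proof}

Put $K^{(j)}_nF(x):=\int_IF(x+2^{-n}\tau e_j)\phi_n(\tau)\,d\tau$, so that $K_\sigma=\prod_jK^{(j)}_{\sigma_j}$. The operator $K_0^{(j)}$ is dominated by $\cM$. Iterating Lemma \ref{standard} therefore gives, for $S\subset[d]$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_{\sigma\in\N_0^S}\Big\|\prod_{j\in S}K^{(j)}_{\sigma_j}F\Big\|_H^2\Big)^{1/2}\Big\|_{L^u_w}\le C\big\|\,\|F\|_H\big\|_{L^u_w}.
\end{equation}
The same holds for the reflected kernels and the weight $w^{1-u'}\in A_{u'}$, so by duality
\begin{equation}\label{dualLP}
\Big\|\sum_sK_sh_s\Big\|_{L^u_w}\le C\|\{h_s\}\|_{L^u_w(\ell^2)}.
\end{equation}
We also recall that if $0<p<u$ and two non-negative functions $F_1,F_2$ satisfy
\begin{equation}\label{distr}
w(\{F_1>\lambda\})\le Cw(\{F_2>\lambda\})+C\lambda^{-u}\int_{\{F_2\le\lambda\}}F_2^u\,w\qquad(\lambda>0),
\end{equation}
then $\|F_1\|_{L^p_w}\le C'\|F_2\|_{L^p_w}$. This follows on integrating against $p\lambda^{p-1}d\lambda$.

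For $a>0$ and $s\in\N_0^d$, the Peetre type maximal function of $h$ is
\[
[h]^*_s(x):=\sup_{z\in\R^d}\frac{|h(x+z)|}{W_s(z)^a},\qquad W_s(z):=\prod_{j=1}^d(1+2^{s_j}|z_j|).
\]
If $m=(m_1,\dots,m_d)$ is a tuple of Schwartz functions on $\R$, let $T_{m,s}$ be the multiplier with symbol $\prod_jm_j(2^{-s_j}k_j)$, and put
\[
\|m\|:=\prod_{j=1}^d\sup_{\tau\in\R}(1+|\tau|)^{a+2}|\widehat{m_j}(\tau)|.
\]

\begin{lemma}\label{peetre}
Let $0<\rho<1$ and $a>1/\rho$. For every trigonometric polynomial $h$,
\begin{align}
[T_{m,s}h]^*_s&\le C\|m\|\,[h]^*_s,\label{p1}\\
[T_{m,s}h]^*_s&\le C\|m\|\,([h]^*_s)^{1-\rho}(\cM_\rho h)^\rho,\label{p2}\\
[\Delta_sh]^*_s&\le C\cM_\rho(\Delta_sh),\label{p3}
\end{align}
where $C$ does not depend on $h$, $m$ or $s$.
\end{lemma}

\begin{proof}
We have $T_{m,s}h(x)=\int_{\R^d}h(x+z)\prod_j2^{s_j}\widehat{m_j}(2^{s_j}z_j)\,dz$. Since $W_s(z')\le W_s(z)W_s(z'-z)$,
\[
[T_{m,s}h]^*_s(x)\le\|m\|\sup_z\int_{\R^d}\frac{|h(x+z')|}{W_s(z')^a}\,\frac{2^{|s|}\,dz'}{W_s(z'-z)^2}.
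\]
This gives \eqref{p1}. The integral is also at most
\[
([h]^*_s(x))^{1-\rho}\int_{\R^d}\frac{|h(x+z')|^\rho}{W_s(z')^{a\rho}}\,2^{|s|}dz',
\]
and \eqref{p2} follows because $a\rho>1$. Finally, if $m_j=\chi(\cdot/2)$ for all $j$, then $T_{m,s}\Delta_sh=\Delta_sh$. As $[\Delta_sh]_s^*$ is finite, \eqref{p2} implies \eqref{p3}.
\end{proof}

Let $\emptyset\ne S\subset[d]$. For $T\subset S$, let $\E_T$ denote integration of a function on $I^S$ in the variables $y_j$, $j\in T$, with $\E_\emptyset=\Id$. The next lemma reproduces the moments of a function by means of another function, which avoids a given set and whose size is controlled by those moments alone.

\begin{lemma}\label{correct}
There are constants $\eta_0\in(0,1)$ and $C$, depending only on $d,M,q$, with the following property. Let $0<\eta\le\eta_0$, let $E\subset I^S$ be a Borel set, and put
\[
Y:=\{y\in I^S:\ \E_T\one_E(y)<\eta^{|T|}\ \text{for all }T\subset S\}\subset I^S\setminus E.
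\]
If $h\in L^{q'}(I^S)$ vanishes outside $Y$, then there is a function $\mathcal Ch$, vanishing outside $Y$, such that $P_j\mathcal Ch=P_jh$ for all $j\in S$ and
\[
\|\mathcal Ch\|_{L^v(I^S)}\le C\sum_{j\in S}\|P_jh\|_{L^v(I^S)},\qquad v\in\{2,q'\}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{faces}
\E_T\one_{Y^c}(y)\le2^d\eta\qquad(y\in Y,\ T\subset S).
\end{equation}
The set $Y^c$ is the union of the sets $B_V=\{\E_V\one_E\ge\eta^{|V|}\}$, $V\subset S$. If $T\subset V$, then $\one_{B_V}$ does not depend on the variables in $T$, so $\E_T\one_{B_V}(y)=0$. Otherwise $|T\cup V|>|V|$, and
\[
\E_T\one_{B_V}(y)\le\eta^{-|V|}\E_{T\cup V}\one_E(y)\le\eta.
\]
This proves \eqref{faces}. Its left side does not depend on the variables in $T$, so the bound holds throughout $Y_T:=\{\E_T\one_Y>0\}$.

Put $P_T=\prod_{j\in T}P_j$ and
\[
\Pi:=\Id-\prod_{j\in S}(\Id-P_j)=\sum_{\emptyset\ne T\subset S}(-1)^{|T|+1}P_T.
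\]
Then $\Pi^2=\Pi$, and $P_T\Pi=P_T$ for $T\ne\emptyset$. The kernel of $P_j$ is bounded, so $|P_Th|\le C\E_T|h|$. Consequently $\Pi$ is bounded on $L^v$, and $\|\Pi h\|_v\le C\sum_j\|P_jh\|_v$.

Suppose that $h$ vanishes outside $Y$ and $T\ne\emptyset$. Then $P_Th$ vanishes outside $Y_T$, and $|P_Th|=|P_T\Pi h|\le C\E_T|\Pi h|$. By \eqref{faces},
\[
\int_{Y^c}|P_Th|^v\le C\int_{Y_T}(\E_T\one_{Y^c})\,(\E_T|\Pi h|)^v\le C\eta\|\Pi h\|_v^v.
\]
Summing over $T$ and taking $\eta_0$ small, we obtain
\begin{equation}\label{contract}
\|\Pi(\one_{Y^c}\Pi h)\|_v\le\tfrac12\|\Pi h\|_v,\qquad v\in\{2,q'\}.
\end{equation}

Now set $h_0=h$ and $h_{n+1}=h_n-\one_Y\Pi h_n$. Every $h_n$ vanishes outside $Y$, and $\Pi h_{n+1}=\Pi(\one_{Y^c}\Pi h_n)$. Hence $\|\Pi h_n\|_v\le2^{-n}\|\Pi h\|_v$ by \eqref{contract}. The series
\[
\mathcal Ch:=\sum_{n\ge0}\one_Y\Pi h_n
\]
converges in $L^v$ and almost everywhere, and $\|\mathcal Ch\|_v\le2\|\Pi h\|_v$. Its partial sums are $h-h_n$, so $\Pi\mathcal Ch=\Pi h$. Applying $P_j$ finishes the proof.
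\end{proof}

We give the value $0$ to the integrals and the series in this proof wherever they fail to converge absolutely. With this convention, if $\one_E$ and $h$ are jointly Borel in $y$ and a parameter, then so is $\mathcal Ch$.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

The first three lemmas of this section construct the modified kernels needed for Theorem \ref{main2}. The other three are used to pass from that theorem to Theorem \ref{main1}.

For $S\subset[d]$, let $y^\sigma_S\in\R^d$ be the vector with coordinates $2^{-\sigma_j}y_j$ for $j\in S$ and $0$ otherwise. We abbreviate $\{j\}$ to $j$. An object indexed by $S$ depends only on the coordinates of $\sigma$ and $y$ in $S$; any other coordinates in its arguments are ignored.

Given a Borel set $\Omega\subset\T^d$ and $0<\eta\le\eta_0$, define an increasing sequence of sets by
\begin{equation}\label{omegas}
\Omega_0:=\Omega,\qquad\Omega_{n+1}:=\{\cM\one_{\Omega_n}\ge\eta^d\},
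\end{equation}
and put $\psi_{\emptyset,\sigma}(z,y):=1-\one_{\Omega_d}(z)$.

\begin{lemma}\label{build}
For $\emptyset\ne S\subset[d]$ and $\sigma\in\N^S$ there are Borel functions $\psi_{S,\sigma}$ on $\T^d\times I^S$ with the following properties. For $j\in S$, write
\[
b_{S,\sigma,j}(z,y):=\phi(y_j)\,\psi_{S\setminus j,\sigma}(z+y^\sigma_j,y).
\]
Then, for every $z\in\T^d$,
\begin{align}
&\psi_{S,\sigma}(z,y)=0\quad\text{whenever }z+y^\sigma_S\in\Omega_{d-|S|},\label{b1}\\
&P_j\big[\psi_{S,\sigma}(z,\cdot)+b_{S,\sigma,j}(z,\cdot)\big]=0\quad(j\in S),\label{b2}\\
&\|\psi_{S,\sigma}(z,\cdot)\|_{L^v(I^S)}\le C\sum_{j\in S}\|P_jb_{S,\sigma,j}(z,\cdot)\|_{L^v(I^S)}\quad(v\in\{2,q'\}),\label{b3}\\
&\int_{I^S}|\psi_{S,\sigma}(z,y)|^{q'}dy\le C\int_{I^S}\one_{\Omega_d}(z+y^\sigma_S)\,dy.\label{b4}
\end{align}
The constant $C$ does not depend on $\Omega$, $\eta$, $\sigma$ or $z$.
\end{lemma}

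\begin{proof}
We use induction on $|S|$, noting that \eqref{b1} also holds for $S=\emptyset$. Suppose that the functions have been constructed for all proper subsets of $S$. Fix $\sigma$ and $z$, and put
\[
h(y):=\sum_{T\subsetneq S}\psi_{T,\sigma}(z+y^\sigma_{S\setminus T},y)\prod_{i\in S\setminus T}\phi(y_i),\qquad y\in I^S.
\]
By \eqref{b4} for the proper subsets, $h\in L^{q'}(I^S)$.

Let $j\in S$. If $j\in T\subsetneq S$, the terms indexed by $T$ and $T\setminus j$ add up to
\[
\big[\psi_{T,\sigma}(z',y)+b_{T,\sigma,j}(z',y)\big]\prod_{i\in S\setminus T}\phi(y_i),\qquad z'=z+y^\sigma_{S\setminus T}.
\]
Neither $z'$ nor the product depends on $y_j$. So $P_j$ annihilates this expression, by \eqref{b2} for $T$. The only unpaired term is the one indexed by $S\setminus j$, and therefore
\begin{equation}\label{unpaired}
P_jh=P_jb_{S,\sigma,j}(z,\cdot).
\end{equation}

Let $E=\{y\in I^S:z+y^\sigma_S\in\Omega_{d-|S|}\}$, and let $Y$ be the corresponding set in Lemma \ref{correct}. Suppose that $h(y)\ne0$. Since $\Omega_{d-|S|+1}\subset\Omega_{d-|T|}$ for $T\subsetneq S$, property \eqref{b1} shows that $z+y^\sigma_S\notin\Omega_{d-|S|+1}$. Thus, for all $T\subset S$,
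\[
\E_T\one_E(y)\le\cM\one_{\Omega_{d-|S|}}(z+y^\sigma_S)<\eta^d\le\eta^{|T|}.
\]
So $h$ vanishes outside $Y$, and we may define $\psi_{S,\sigma}(z,\cdot):=-\mathcal Ch$. Properties \eqref{b1}--\eqref{b3} follow from Lemma \ref{correct} and \eqref{unpaired}.

It remains to check \eqref{b4}. If $S=\{j\}$, then $P_j\phi=0$ gives
\begin{equation}\label{single}
P_jb_{S,\sigma,j}(z,\cdot)=-P_j\big[\phi(y_j)\one_{\Omega_d}(z+y^\sigma_j)\big],
\end{equation}
and \eqref{b4} follows from \eqref{b3}. If $|S|\ge2$, apply \eqref{b4} for $S\setminus j$ at the point $z+y_j^\sigma$ and integrate in $y_j$. This bounds $\|b_{S,\sigma,j}(z,\cdot)\|_{q'}^{q'}$ by the right side of \eqref{b4}, and \eqref{b3} again completes the argument.
\end{proof}

\begin{lemma}\label{squaresum}
Let $1<u<\infty$, $w\in A_u$ and $\emptyset\ne S\subset[d]$. The function
\[
\Psi_S(z):=\Big(\sum_{\sigma\in\N^S}\|\psi_{S,\sigma}(z,\cdot)\|_{L^2(I^S)}^2\Big)^{1/2}
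\]
satisfies $\|\Psi_S\|_{L^u_w}\le Cw(\Omega_d)^{1/u}$, with $C$ independent of $\Omega$ and $\eta$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $j\in S$ define a function $F_j$ with values in a Hilbert space $H_j$ as follows. If $S=\{j\}$, take $H_j=\mathbb C$ and $F_j=-\one_{\Omega_d}$. Otherwise take
\[
H_j=\ell^2\big(\N^{S\setminus j};L^2(I^{S\setminus j})\big),\qquad F_j(z)=\big(\psi_{S\setminus j,\sigma}(z,\cdot)\big)_{\sigma\in\N^{S\setminus j}},
\]
so that $\|F_j\|_{H_j}=\Psi_{S\setminus j}$. In both cases the $L^u_w$ norm of $\|F_j\|_{H_j}$ is at most $Cw(\Omega_d)^{1/u}$.

Let $\pi_1,\dots,\pi_M$ be a real orthonormal basis of the polynomials of degree less than $M$ in $L^2(I)$. Expand $P_j$ in this basis. By \eqref{b3} with $v=2$, together with \eqref{single} when $|S|=1$,
\[
\Psi_S(z)^2\le C\sum_{j\in S}\sum_{\nu=1}^M\sum_{n\ge1}\Big\|\int_IF_j(z+2^{-n}\tau e_j)\,\phi(\tau)\pi_\nu(\tau)\,d\tau\Big\|_{H_j}^2.
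\]
Each $\phi\pi_\nu$ is smooth, is supported in $I$ and has integral zero. The claim follows from Lemma \ref{standard} b).
\end{proof}

\begin{lemma}\label{modified}
Let $\varepsilon>0$, $1<u<\infty$ and $w\in A_u$. Let $f$ be bounded, let $\lambda>0$, and put $\Omega=\{|f|>\lambda\}$. There are a set $U\subset\T^d$ with $w(U)\le Cw(\Omega)$ and functions $f_\sigma$, $\sigma\in\N_0^d$, such that
\begin{gather}
|K_\sigma f(x)-f_\sigma(x)|\le\varepsilon\osc_\sigma f(x)\qquad(x\notin U),\label{m1}\\
\|\{f_\sigma\}\|_{L^u_w(\ell^2)}^u\le C\int_{\Omega^c}|f|^uw+C\lambda^uw(\Omega).\label{m2}
\end{gather}
The constant $C$ may depend on $\varepsilon$, but not on $f$ or $\lambda$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{build} to $\Omega$, with $\eta$ to be chosen. For $\sigma\in\N_0^d$ and $x\in\T^d$ define
\begin{align*}
\widetilde\phi_{\sigma,x}(y)&:=\sum_{S\subset e(\sigma)}\psi_{S,\sigma}(x+y^\sigma_{[d]\setminus S},y)\prod_{i\notin S}\phi_{\sigma_i}(y_i),\qquad y\in I^d,\\
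f_\sigma(x)&:=\int_{I^d}f(x+y^\sigma)\,\widetilde\phi_{\sigma,x}(y)\,dy,
\end{align*}
and let $U:=\Omega_{d+1}$.

Let $j\in e(\sigma)$. Pairing each $S\ni j$ with $S\setminus j$ and using \eqref{b2}, we get $P_j\widetilde\phi_{\sigma,x}=0$. Also $P_j\phi_\sigma=0$. Hence $\widetilde\phi_{\sigma,x}-\phi_\sigma$ is fixed by the symmetric operator $\prod_{j\in e(\sigma)}(\Id-P_j)$, and H\"older's inequality gives
\[
|K_\sigma f(x)-f_\sigma(x)|\le\|\widetilde\phi_{\sigma,x}-\phi_\sigma\|_{L^{q'}(I^d)}\osc_\sigma f(x).
\]
The term $S=\emptyset$ of $\widetilde\phi_{\sigma,x}$ differs from $\phi_\sigma$ by $-\one_{\Omega_d}(x+y^\sigma)\phi_\sigma(y)$. The other terms are estimated by \eqref{b4}. For $x\notin U$ this yields
\[
\|\widetilde\phi_{\sigma,x}-\phi_\sigma\|_{L^{q'}(I^d)}^{q'}\le C_0\int_{I^d}\one_{\Omega_d}(x+y^\sigma)\,dy\le C_0\eta^d,
\]
where $C_0$ is independent of $\eta$. We fix $\eta\le\eta_0$ with $C_0\eta^d\le\varepsilon^{q'}$, and \eqref{m1} follows. By \eqref{omegas} and the boundedness of $\cM$ on $L^u_w$, we have $w(\Omega_{n+1})\le C\eta^{-du}w(\Omega_n)$. Thus $w(\Omega_d)\le w(U)\le Cw(\Omega)$.

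To prove \eqref{m2}, put $F_{\emptyset,\sigma}:=f\one_{\Omega_d^c}$ and, for $S\ne\emptyset$ and $\sigma\in\N^S$,
\[
F_{S,\sigma}(z):=\int_{I^S}f(z+y^\sigma_S)\,\psi_{S,\sigma}(z,y)\,dy.
\]
By Fubini's theorem,
\[
f_\sigma=\sum_{S\subset e(\sigma)}\Big(\prod_{i\notin S}K^{(i)}_{\sigma_i}\Big)F_{S,\sigma}.
\]
The function $F_{S,\sigma}$ does not depend on $\sigma_i$ for $i\notin S$. We may therefore apply \eqref{LP} in these variables, with $H=\ell^2(\N^S)$, and obtain
\[
\|\{f_\sigma\}\|_{L^u_w(\ell^2)}\le C\|f\one_{\Omega_d^c}\|_{L^u_w}+C\sum_{S\ne\emptyset}\big\|\{F_{S,\sigma}\}_{\sigma\in\N^S}\big\|_{L^u_w(\ell^2)}.
\]
By \eqref{b1}, $|f(z+y_S^\sigma)|\le\lambda$ wherever $\psi_{S,\sigma}(z,y)\ne0$. Hence $(\sum_{\sigma\in\N^S}|F_{S,\sigma}|^2)^{1/2}\le\lambda\Psi_S$ for $S\neq\emptyset$, and \eqref{m2} follows from Lemma \ref{squaresum}.
\end{proof}

In the next three lemmas $p$, $w$ and $\br$ satisfy the hypotheses of Theorem \ref{main1}. Put $\rho_0=\min\{p/q_w,1\}$. Condition \eqref{range} reads $\min_jr_j>1/\rho_0-1$. So we can fix $\rho<\rho_0$ close to $\rho_0$, $a>1/\rho$ close to $1/\rho$, and $q\in(1,2]$ close to $1$, such that
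\[
\gamma:=a(1-\rho/q)<\min_jr_j.
\]
We also fix an integer $M>\max_jr_j$ and set
\[
\delta:=\min_j\min\{M-r_j,\ r_j-\gamma\}>0.
\]
Since $w\in A_{p/\rho}$ and $2/\rho>1$, Lemma \ref{standard} a) gives
\begin{equation}\label{FSrho}
\|\{\cM_\rho h_s\}\|_{L^p_w(\ell^2)}\le C\|\{h_s\}\|_{L^p_w(\ell^2)}.
\end{equation}
For a trigonometric polynomial $t$ we write
\[
t^*_s:=[\Delta_st]^*_s,\qquad B(t):=\|\{2^{\br\cdot s}t_s^*\}\|_{L^p_w(\ell^2)},\qquad\Sigma(t):=\{s:\Delta_st\not\equiv0\}.
\]
The set $\Sigma(t)$ is finite, $t=\sum_{s\in\Sigma(t)}\Delta_st$, and $B(t)<\infty$.

We record the symbols involved. On the integers, $\chi_0$ and the symbol of $K^{(j)}_0$ both equal the indicator of $\{0\}$. For $n\ge1$ the symbol of $K_n^{(j)}$ is $\Phi(2^{-n}k_j)$, where
\[
\Phi(\xi)=(-2\pi i\xi)^M\int\theta(\tau)\cos(2\pi\xi\tau)\,d\tau.
\]
This Schwartz function satisfies the Tauberian condition $\Phi(\xi)\ne0$ for $0<|\xi|\le2$. The function $\widetilde\chi(\xi):=\chi(\xi/2)-\chi(4\xi)$ is supported in $\{1/8\le|\xi|\le2\}$. It equals $1$ on $\{1/4\le|\xi|\le1\}$, which contains the support of $\chi(\xi)-\chi(2\xi)$.

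\begin{lemma}\label{vertical}
For every trigonometric polynomial $t$,
\[
B(t)\le C\big\|\{2^{\br\cdot\sigma}K_\sigma t\}_{\sigma\in\Sigma(t)}\big\|_{L^p_w(\ell^2)}.
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{almost}
[K_\sigma\Delta_st]^*_\sigma\le C2^{-M|s-\sigma|}t^*_s.
\end{equation}
If, for some $j$, exactly one of $s_j,\sigma_j$ is zero, then $K_\sigma\Delta_s=0$. Otherwise $K_\sigma\Delta_s=T_{m,s}\Delta_s$, where $m_j=\chi$ if $s_j=\sigma_j=0$, and $m_j(\xi)=\Phi(2^{s_j-\sigma_j}\xi)\widetilde\chi(\xi)$ if $s_j,\sigma_j\ge1$. The function $\Phi$ is Schwartz and vanishes to order $M$ at the origin, so
\[
\|m\|\le C2^{-M|(\sigma-s)_+|-(M+a)|(s-\sigma)_+|}.
\]
Moreover $[h]^*_\sigma\le2^{a|(s-\sigma)_+|}[h]^*_s$ for every $h$. Thus \eqref{almost} follows from \eqref{p1}.

Summing \eqref{almost} over $s$ gives
\[
2^{\br\cdot\sigma}[K_\sigma t]^*_\sigma\le C\sum_s2^{-\delta|s-\sigma|}2^{\br\cdot s}t_s^*.
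\]
By Young's inequality in $\ell^2(\Z^d)$, applied at each point,
\begin{equation}\label{Kstar}
\|\{2^{\br\cdot\sigma}[K_\sigma t]_\sigma^*\}\|_{L^p_w(\ell^2)}\le CB(t).
\end{equation}

By the Tauberian condition, $\Delta_\sigma=T_{m,\sigma}K_\sigma$, where now $m_j=\chi$ if $\sigma_j=0$, and $m_j(\xi)=(\chi(\xi)-\chi(2\xi))/\Phi(\xi)$ otherwise. So \eqref{p2} yields
\[
t_\sigma^*\le C([K_\sigma t]^*_\sigma)^{1-\rho}(\cM_\rho K_\sigma t)^\rho.
\]
The left side vanishes unless $\sigma\in\Sigma(t)$. Multiply by $2^{\br\cdot\sigma}$ and use H\"older's inequality in $\sigma$ and in $x$. By \eqref{Kstar} and \eqref{FSrho},
\[
B(t)\le CB(t)^{1-\rho}\big\|\{2^{\br\cdot\sigma}K_\sigma t\}_{\sigma\in\Sigma(t)}\big\|_{L^p_w(\ell^2)}^\rho.
\]
Since $B(t)$ is finite, the lemma follows.
\end{proof}

\begin{lemma}\label{oscl}
For every trigonometric polynomial $t$,
\[
\|\{2^{\br\cdot\sigma}\osc_\sigma t\}\|_{L^p_w(\ell^2)}\le CB(t).
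\]
\end{lemma}

\begin{proof}
Fix $s$ and $\sigma$, and let $J=\{j:\sigma_j>s_j\}\subset e(\sigma)$. The operators $\Id-P_j$ are bounded on $L^q(I^d)$. By Taylor's formula, $\|(\Id-P_j)F\|_{L^q(I^d)}\le C\|\partial_j^MF\|_{L^q(I^d)}$ for smooth $F$. Operators acting in different variables commute, so we may use this for each $j\in J$ in turn. We get
\[
\osc_\sigma(\Delta_st)(x)\le C2^{-M|(\sigma-s)_+|}\Big(\int_{I^d}|h(x+y^\sigma)|^qdy\Big)^{1/q},\qquad h:=\prod_{j\in J}(2^{-s_j}\partial_j)^M\Delta_st.
\]
Here $h=T_{m,s}\Delta_st$, with $m_j(\xi)=(2\pi i\xi)^M\chi(\xi/2)$ for $j\in J$ and $m_j(\xi)=\chi(\xi/2)$ otherwise. By \eqref{p1}, $|h|\le[h]_s^*\le Ct_s^*$. In particular,
\[
|h(x+y^\sigma)|\le C2^{a|(s-\sigma)_+|}t_s^*(x)\qquad(y\in I^d).
\]
We use this bound for the factor $|h|^{q-\rho}$, and the bound $|h|\le Ct^*_s$ for the factor $|h|^\rho$. Since $t_s^*\le\cM_\rho t_s^*$, it follows that
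\[
\int_{I^d}|h(x+y^\sigma)|^qdy\le C2^{a(q-\rho)|(s-\sigma)_+|}\big(\cM_\rho t_s^*(x)\big)^q.
\]
Therefore $\osc_\sigma(\Delta_st)\le C2^{-M|(\sigma-s)_+|+\gamma|(s-\sigma)_+|}\cM_\rho t_s^*$. Summing over $s$, we find
\[
2^{\br\cdot\sigma}\osc_\sigma t\le C\sum_s2^{-\delta|s-\sigma|}\,2^{\br\cdot s}\cM_\rho t_s^*.
\]
Young's inequality and \eqref{FSrho} complete the proof.
\end{proof}

\begin{lemma}\label{synth}
For every trigonometric polynomial $t$,
\[
\|D^\br t\|_{L^p_w}\le CB(t)\qquad\text{and}\qquad\|t\|_{L^p_w}\le C\|g_{\mathbf0}(t)\|_{L^p_w}.
\]
\end{lemma}

\begin{proof}
Let $\{h_s\}$ be a finite family of trigonometric polynomials. Put $f=\sum_sK_sh_s$ and $F=(\sum_s([h_s]^*_s)^2)^{1/2}$. We show that
\begin{equation}\label{syn}
\|f\|_{L^p_w}\le C\|F\|_{L^p_w}.
\end{equation}
Fix $u>\max\{p,q_w\}$ and $\lambda>0$. Set $E=\{F\le\lambda\}$, $U=\{\cM\one_{E^c}>1/2\}$ and
\[
Z_s=\Big\{z:\int_{I^d}\one_E(z+y^s)\,dy\ge\frac12\Big\}.
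\]
If $x\notin U$ and $y\in I^d$, then the box with centre $x+y^s$ and side lengths $2^{-s_j}$ contains $x$, and so $x+y^s\in Z_s$. Hence $f=\sum_sK_s(h_s\one_{Z_s})$ outside $U$.

We have $|h_s(z)|\le C[h_s]_s^*(z+y^s)$ for all $y\in I^d$. Averaging over those $y$ with $z+y^s\in E$ gives $|h_s|\one_{Z_s}\le C\cM([h_s]_s^*\one_E)$. By \eqref{dualLP} and Lemma \ref{standard} a),
\[
\Big\|\sum_sK_s(h_s\one_{Z_s})\Big\|_{L^u_w}\le C\|F\one_E\|_{L^u_w}.
\]
Also $w(U)\le Cw(E^c)$. Chebyshev's inequality now gives \eqref{distr} for $F_1=|f|$ and $F_2=F$, which proves \eqref{syn}.

To obtain the first assertion, take $h_s=2^{\br\cdot s}T_{m,s}\Delta_st$, where $m_j=\mu_j(0)\chi$ if $s_j=0$ and $m_j=\mu_j\widetilde\chi/\Phi$ otherwise. Then $K_sh_s=D^\br\Delta_st$, and $[h_s]_s^*\le C2^{\br\cdot s}t_s^*$ by \eqref{p1}, uniformly in the $\alpha_j$. For the second assertion, make the same choice with $\mu_j$ and $2^{\br\cdot s}$ replaced by $1$, and then use \eqref{p3} and \eqref{FSrho}.
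\end{proof}

We can now prove the two theorems, beginning with the second.

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $u>\max\{p,q_w\}$. Given $\lambda>0$, take $U$ and $f_\sigma$ from Lemma \ref{modified}. By \eqref{m1}, $G_\varepsilon(f)\le(\sum_\sigma|f_\sigma|^2)^{1/2}$ outside $U$. Hence \eqref{m2} gives
\begin{align*}
w(\{G_\varepsilon(f)>\lambda\})&\le w(U)+\lambda^{-u}\|\{f_\sigma\}\|^u_{L^u_w(\ell^2)}\\
&\le Cw(\{|f|>\lambda\})+C\lambda^{-u}\int_{\{|f|\le\lambda\}}|f|^uw.
\end{align*}
This is \eqref{distr} for $F_1=G_\varepsilon(f)$ and $F_2=|f|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\rho,a,q,M$ be as fixed before Lemma \ref{vertical}, and let $t\in\cT_\br(N)$. If $\sigma\in\Sigma(t)$, then $t$ has a frequency $k$ with $2^{\sigma_j}\le4\max\{1,|k_j|\}$ for all $j$. Thus $2^{\br\cdot\sigma}\le4^{|\br|}N$. For every $\varepsilon>0$ and $\sigma\in\Sigma(t)$ we therefore have
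\[
2^{\br\cdot\sigma}|K_\sigma t|\le4^{|\br|}N\big(|K_\sigma t|-\varepsilon\osc_\sigma t\big)_++\varepsilon\,2^{\br\cdot\sigma}\osc_\sigma t.
\]
Lemmas \ref{vertical} and \ref{oscl} give
\[
B(t)\le C_1N\|G_\varepsilon(t)\|_{L^p_w}+C_1\varepsilon B(t),
\]
where $C_1$ is independent of $\varepsilon$, $N$ and $t$. Take $\varepsilon=1/(2C_1)$. Since $B(t)<\infty$, the last term can be absorbed, and Theorem \ref{main2} yields
\[
B(t)\le CN\|t\|_{L^p_w}.
\]
Finally, $\|g_\br(t)\|_{L^p_w}\le B(t)$ by definition, and $\|D^\br t\|_{L^p_w}\le CB(t)$ by Lemma \ref{synth}. This proves \eqref{bern}.
\end{proof}

\section{Applications of Theorem \ref{main1}}

1. The Littlewood--Paley inequality $\|g_{\mathbf0}(t)\|_{L^p}\le C\|t\|_{L^p}$ fails for general trigonometric polynomials when $p\le1$. It becomes true on a hyperbolic layer. More precisely, let $0<p<\infty$ and $w\in A_\infty$. If the spectrum of $t$ lies in $\Gamma(N)\setminus\Gamma(N/2)$, then
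\begin{equation}\label{layer}
\|t\|_{L^p_w}\sim\Big\|\Big(\sum_s|\Delta_st|^2\Big)^{1/2}\Big\|_{L^p_w},
\end{equation}
with constants independent of $N$ and $t$.

To see this, choose $\br=(r,\dots,r)$ satisfying \eqref{range}. Every $s\in\Sigma(t)$ has $2^{|s|}>N/2$, so $g_{\mathbf0}(t)\le(2/N)^rg_\br(t)$. Since $t\in\cT_\br(N^r)$, Theorem \ref{main1} bounds the right side of \eqref{layer} by a multiple of the left side. The converse is contained in Lemma \ref{synth}. In particular, on a hyperbolic layer the $L^1$ norm is equivalent to the square function norm of the product Hardy space $H^1$, although the layer meets about $(\log N)^{d-1}$ dyadic blocks.

\medskip

2. For $f\in L^1(\T^d)$, let $E_N(f):=\inf\{\|f-t\|_{L^1}:t\in\cT(N)\}$ be the error of best approximation from the hyperbolic cross. Let $r>0$ and suppose that $\sum_{n\ge0}2^{nr}E_{2^n}(f)<\infty$. Then the distribution $D^rf$ belongs to $L^1$, and
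\begin{equation}\label{inverse}
E_{2^m}(D^rf)\le C\sum_{n\ge m}2^{nr}E_{2^n}(f),\qquad m\ge0.
\end{equation}

This follows from Bernstein's telescoping argument. Let $t_n\in\cT(2^n)$ be a best approximant of $f$. By \eqref{L1},
\[
\|D^r(t_{n+1}-t_n)\|_{L^1}\le C2^{nr}E_{2^n}(f).
\]
Thus $D^rt_n$ converges in $L^1$, and its limit is $D^rf$ because $t_n\to f$ in $L^1$. As $D^rt_m\in\cT(2^m)$, summing over $n\ge m$ gives \eqref{inverse}. The earlier bound $N^r(\log N)^{d-1}$ gives this only with an extra factor $(n+1)^{d-1}$ in the sum. Estimate \eqref{inverse} has the same form as the classical inverse theorem in one variable.

\end{document}
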